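\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\langle z\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{The Meijer-$G$ gap constant from an exactly solvable determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large gap asymptotics of the Meijer-$G$ kernel determinant, including the multiplicative constant found by Charlier, Lenells and Mauersberger. The proof is a comparison with a model determinant whose logarithm is exactly a quadratic polynomial in a power of the gap length.
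\end{abstract}

\section{Introduction and main results}
Near the origin, the squared singular values of products of large Ginibre or truncated unitary matrices are described by the Meijer-$G$ kernel \cite{KZ,KKS}, which also occurs in the Cauchy two-matrix model \cite{BGS}. The probability that $[0,s]$ is empty is a Fredholm determinant. Its behavior as $s\to+\infty$ was worked out in the three papers \cite{CGS,CLM1,CLM2}, the last of which determines the multiplicative constant. We give a shorter proof of this result, which uses none of the asymptotic analysis of those papers.

\paragraph{The Meijer-$G$ kernel.} For integers $r>q\ge0$ and parameters $\nu_1,\ldots,\nu_r,\mu_1,\ldots,\mu_q>-1$, put
\begin{equation}\label{kernel}
\K(\xi,\xi')=\int_\gamma\frac{du}{2\pi i}\int_{\tilde\gamma}\frac{dv}{2\pi i}\,\frac{F(u)}{F(v)}\frac{\xi^{-u}(\xi')^{v-1}}{v-u},
\qquad
F(z)=\frac{\Gamma(z)\prod_{k=1}^q\Gamma(1+\mu_k-z)}{\prod_{j=1}^r\Gamma(1+\nu_j-z)}.
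\end{equation}
The two contours run upwards, with $\gamma$ to the left and $\tilde\gamma$ to the right of some vertical line. The poles of $\Gamma(z)$ lie to the left of $\gamma$, and the poles of the other Gamma functions lie to the right of $\tilde\gamma$. The ends of $\gamma$ are non-horizontal rays pointing into the open left half-plane, and those of $\tilde\gamma$ are such rays pointing into the open right half-plane. By $\det(1-\K|_{[0,s]})$ we mean the sum of the Fredholm series. We use the abbreviations
\begin{equation}\label{abbr}
n=r-q,\qquad m=n+1,\qquad S=\sum_{j=1}^r\nu_j-\sum_{k=1}^q\mu_k,\qquad Q=\sum_{j=1}^r\nu_j^2-\sum_{k=1}^q\mu_k^2 .
\end{equation}

\paragraph{Large gap asymptotics.} For $r=1$ and $q=0$, the kernel is equivalent to the Bessel kernel. In that case the constant was predicted by Tracy and Widom \cite{TW}. It was established by Ehrhardt \cite{Ehr} for $|\re\nu_1|<1$ and by Deift, Krasovsky and Vasilevska \cite{DKV} in the full range. For general parameters, Claeys, Girotti and Stivigny \cite{CGS} found the form of the expansion \eqref{main} below and the values of $\rho$, $a$ and $b$. Charlier, Lenells and Mauersberger then computed $c$ in \cite{CLM1} and $C$ in \cite{CLM2}. We prove all of these statements at once.

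\begin{theorem}[Large gap asymptotics with the constant $C$]\label{thm}
Let $r>q\ge0$ be integers and let $\nu_1,\ldots,\nu_r$, $\mu_1,\ldots,\mu_q>-1$. As $s\to+\infty$,
\begin{equation}\label{main}
\det\big(1-\K|_{[0,s]}\big)=C\exp\Big(-as^{2\rho}+bs^\rho+c\ln s+\bigO(s^{-\rho})\Big),
\end{equation}
where
\begin{equation}\label{abc}
\rho=\frac1m,\qquad a=\frac{m^2}{4}\,n^{\frac{1-n}{m}},\qquad b=m\,n^{-\frac nm}S,\qquad c=\frac{n-1}{12m}-\frac{Q}{2m},
\end{equation}
and, with $G$ the Barnes function and $\zeta$ the Riemann zeta function,
\begin{equation}\label{C}
C=\frac{\prod_{j=1}^rG(1+\nu_j)}{\prod_{k=1}^qG(1+\mu_k)}\;\frac{e^{(1-n)\zeta'(-1)}}{(2\pi)^{S/2}}\;
n^{\frac{S^2}{2}-\frac{n^2Q}{2m}+\frac{n^3-n^2-2}{24m}}\;
m^{-\frac{S^2}{2}+\frac{(n-1)Q}{2}-\frac{(n-1)^2}{24}} .
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{C} is the one in \cite[Theorem 1.1]{CLM2}, because
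\[
\sum_{j<k}\nu_j\nu_k+\sum_{j<k}\mu_j\mu_k-\sum_j\nu_j\sum_k\mu_k+\sum_k\mu_k^2=\frac{S^2-Q}{2}.
\]
\end{remark}

\subsection{Outline of the proof}
The determinant is a functional $\tau[\phi]$ of the symbol $\phi(z)=s^{-z}F(z+\frac12)$. The main observation is that the model symbol
\begin{equation}\label{model}
\phi_0(z)=x^{S-mz}\,\frac{\Gamma(1-S+mz)\,\Gamma(-z)}{\Gamma(1-S+nz)\,\Gamma(S-mz)},\qquad x=m^2n^{-\frac nm}s^{\rho},
\end{equation}
is exactly solvable. Its Riemann--Hilbert (RH) problem is solved by Kummer functions of $x$, with $z$ entering through their parameters, and
\[
\tau[\phi_0]=\exp\big(-as^{2\rho}+bs^\rho\big)\qquad\text{for all }s>0 .
\]
Moreover, up to a constant factor, $\phi=\phi_0e^{f}$, where $f$ does not depend on $s$ and is $\bigO(1/z)$ away from the real axis. The model solution therefore yields a parametrix for $\phi_0e^{tf}$, $0\le t\le1$, in the whole plane. One integration in $t$ gives $\tau[\phi]/\tau[\phi_0]\sim Cs^c$, and $C$ is read off from the zeros and poles of the two symbols.

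\paragraph{Comparison with earlier work.} The proof in \cite{CLM2} rests on the steepest descent analysis of \cite{CGS}, which involves a $g$-function and two Airy parametrices. It also needs the first correction term and several contour integrals from \cite{CLM1}, and the Bessel constant as an initial value. It then integrates differential identities in $r$, in each $\nu_j$ and in each $\mu_k$. None of these steps occurs below. Apart from classical properties of special functions, we use only the resolvent formula for integrable operators \cite{IIKS,HI} and the $L^2$-boundedness of the Cauchy operator.

Several ideas are borrowed. The RH problem is that of \cite{CGS}, which builds on \cite{BC}. Deforming to a known determinant is also the strategy of \cite{CLM1,CLM2}. Integrating a small norm estimate along a path of symbols is the method of Deift's proof of the strong Szeg\H{o} theorem \cite{Deift}. For the Bessel kernel, Ehrhardt \cite{Ehr} split off the two leading terms exactly and compared two symbols with the same behavior at infinity. The case $n=1$, $S=0$ of \eqref{model} is the Bessel symbol of order zero, whose solvability is classical and is treated in detail by Burnol \cite{Burnol}. The sum over zeros and poles in Section \ref{sec:proof} is a regularized form of the Szeg\H{o}-type constant in the Borodin--Okounkov identity \cite{BO}. We are not aware of an earlier use of \eqref{model} for general $n$ and $S$.

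\subsection{Organization of the paper}
Section \ref{sec:symbols} introduces the symbols and the contours, and Section \ref{sec:diff} derives two differential identities. The model is solved in Section \ref{sec:model} and compared with the Meijer-$G$ determinant in Section \ref{sec:asymp}. Section \ref{sec:proof} evaluates the constant and finishes the proof.

\section{Symbols and contours}\label{sec:symbols}

\begin{notation}
In Sections \ref{sec:symbols}--\ref{sec:asymp}, the $\nu_j$ and $\mu_k$ may be complex, with real parts larger than $-1$. For functions of $z$ and $x$, a prime means $\partial_z$ and a dot means $\partial_x$. We write $\zz=1+|z|$ and $\sigma_3=\operatorname{diag}(1,-1)$.
\end{notation}

If $\phi$ decays rapidly along $\gamma$ and $1/\phi$ decays rapidly along $\tilde\gamma$, set
\begin{equation}\label{tau}
\tau[\phi]=\sum_{k=0}^\infty\frac{(-1)^k}{k!^2}\int_{\gamma^k}\int_{\tilde\gamma^k}
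\bigg(\det\Big[\frac1{v_i-u_j}\Big]_{i,j=1}^k\bigg)^2\prod_{j=1}^k\frac{\phi(u_j)}{\phi(v_j)}\frac{dv_j}{2\pi i}\frac{du_j}{2\pi i}.
\end{equation}
By Hadamard's inequality, the series converges and depends analytically on the parameters of the symbols considered below. It does not change if $\phi$ is multiplied by a constant. By Cauchy's theorem, it depends on the contours only through the poles of $\phi$ to the left of $\gamma$ and the poles of $1/\phi$ to the right of $\tilde\gamma$.

Insert \eqref{kernel} in the Fredholm series and integrate over $[0,s]^k$, which is allowed since $\re(v-u)$ has a positive lower bound. The $k$th integrand becomes
\[
\det\Big[\frac1{v_i-u_j}\Big]\prod_j\frac{s^{v_j-u_j}F(u_j)}{(v_j-u_j)F(v_j)} .
\]
Averaging over permutations of the $v_j$ and shifting all variables by $\frac12$, we get
\begin{equation}\label{dettau}
\det\big(1-\K|_{[0,s]}\big)=\tau\Big[s^{-z}\frac{L_1}{R_1}\Big],\qquad
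L_1=\Gamma(\tfrac12+z),\qquad R_1=\frac{\prod_j\Gamma(\frac12+\nu_j-z)}{\prod_k\Gamma(\frac12+\mu_k-z)} .
\end{equation}
We factor the model symbol in the same way. With
\[
\alpha=-z,\qquad\beta=S-mz,\qquad\kappa=\beta-\alpha=S-nz,
\]
we have
\begin{equation}\label{L0R0}
\phi_0=x^\beta\frac{L_0}{R_0},\qquad L_0=\frac{\Gamma(1-\beta)}{\Gamma(1-\kappa)},\qquad R_0=\frac{\Gamma(\beta)}{\Gamma(\alpha)} .
\end{equation}

\paragraph{The contours.} The poles of the Gamma functions in $L_0,L_1$ and in $R_0,R_1$ form the sets
\[
\mathcal A=\bigcup_{l\ge0}\Big\{-\tfrac12-l,\ \tfrac{S-1-l}{m},\ \tfrac{S-1-l}{n}\Big\},\qquad
\mathcal B=\bigcup_{l\ge0}\Big\{\tfrac12+\nu_j+l,\ \tfrac12+\mu_k+l,\ \tfrac{S+l}{m},\ l\Big\}_{j\le r,\,k\le q},
\]
where $l$ is an integer. Call the parameters \emph{generic} if $\mathcal A\cap\mathcal B=\emptyset$. We assume this until Section \ref{sec:all}. Let
\[
\Omega=\{z:\ |\im z|<\Lambda+\delta|\re z|\}.
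\]
Here $\delta>0$ is a small number depending only on $n$, to be fixed in Proposition \ref{prop:Phi}, and $\Lambda>0$ is so large that $\mathcal A\cup\mathcal B\subset\Omega$. Choose a polygonal arc $\Sigma$ from the lower to the upper boundary of $\Omega$ which cuts $\Omega$ into a left part $\Omega_L\supset\mathcal A$ and a right part $\Omega_R\supset\mathcal B$. As for any Mellin--Barnes contour, this requires only finitely many detours.

From now on, $\gamma\subset\Omega_L$ and $\tilde\gamma\subset\Omega_R$ are simple polygonal curves, oriented upwards, which end in rays of slopes $\pm\delta/2$. They cut the plane into a left domain $D_L$, a middle domain $D_0$ and a right domain $D_R$, and we require $\mathcal A\subset D_L$ and $\mathcal B\subset D_R$. Formula \eqref{dettau} remains valid with these contours. Note that $D_L\cup D_R$ is at a positive distance from $\partial\Omega\cup\Sigma$.

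The contours do not depend on $s$, and they can be kept fixed under small changes of the parameters. For this reason, all estimates below are locally uniform on the set of generic parameters.

\paragraph{The deformation.} Put $d_L=m\ln m-n\ln n$ and $d_R=m\ln m$. Stirling's formula \cite[Eq.~5.11.8]{DLMF} states that
\[
\ln\Gamma(w+h)=(w+h-\tfrac12)\ln w-w+\tfrac12\ln(2\pi)+\frac{B_2(h)}{2w}-\frac{B_3(h)}{6w^2}+\bigO(w^{-3})
\]
in closed sectors avoiding the negative axis, where the $B_k$ are the Bernoulli polynomials. In $\ln(L_1/L_0)$ and $\ln(R_1/R_0)$, all terms containing $\ln(\pm z)$ cancel. Hence
\begin{equation}\label{fdef}
\frac{L_1}{L_0}=\text{const}\cdot e^{-d_Lz+f_L(z)},\qquad \frac{R_1}{R_0}=\text{const}\cdot e^{d_Rz+f_R(z)},
\end{equation}
where $f_L$ and $f_R$ are analytic on the simply connected sets $\C\setminus D_L$ and $\C\setminus D_R$, respectively, and satisfy there
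\begin{equation}\label{fexp}
f_L(z)=\frac{\ell_L}{z}+\frac{\text{const}}{z^2}+\bigO(z^{-3}),\qquad
f_R(z)=-\frac{\ell_R}{z}+\frac{\text{const}}{z^2}+\bigO(z^{-3}).
\end{equation}
With $B=B_2(S)=B_2(1-S)=S^2-S+\frac16$, the coefficients are
\begin{equation}\label{ell}
\ell_L=\frac{B}{2mn}-\frac1{24},\qquad \ell_R=\frac Q2-\frac{B}{2m}-\frac{n-2}{24},\qquad\text{so that}\quad n\ell_L+\ell_R=-mc .
\end{equation}
On $\overline{D_0}$, we define
\[
f=f_L-f_R,\qquad g=f_L+f_R,\qquad \phi_t=\phi_0e^{tf},\quad 0\le t\le1 .
\]
In closed sectors avoiding the real axis, $\ln|\phi_t|=m\re z\,\ln|z|+\bigO(z)$, so $\tau[\phi_t]$ is well defined. The value of $x$ in \eqref{model} satisfies $x^m=se^{d_L+d_R}$. Thus $\phi_1$ is a constant multiple of $s^{-z}L_1/R_1$, and
\begin{equation}\label{target}
\det\big(1-\K|_{[0,s]}\big)=\tau[\phi_1].
\end{equation}

\section{Differential identities in $x$ and $t$}\label{sec:diff}

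\subsubsection*{RH problem for $Y$}
\begin{itemize}
\item[(a)] $Y$ is a $2\times2$ matrix function, analytic in each of $D_L$, $D_0$, $D_R$ and continuous up to their boundaries.
\item[(b)] Its boundary values from the left ($+$) and from the right ($-$) satisfy
\[
Y_+=Y_-\begin{pmatrix}1&-\phi_t\\0&1\end{pmatrix}\quad\text{on }\gamma,\qquad
Y_+=Y_-\begin{pmatrix}1&0\\1/\phi_t&1\end{pmatrix}\quad\text{on }\tilde\gamma .
\]
\item[(c)] $Y(z)=I+Y_1/z+\bigO(z^{-2})$ as $z\to\infty$.
\end{itemize}
Any solution has determinant $1$. We write $\omega=(Y^{-1}Y')_{11}$.

\begin{lemma}[Differential identities]\label{lem:diff}
If $\tau[\phi_t]\ne0$, then the RH problem for $Y$ has a solution, and
\begin{align}
x\,\partial_x\ln\tau[\phi_t]&=m\,(Y_1)_{11},\label{dx}\\
\partial_t\ln\tau[\phi_t]&=-\int_\gamma f_L\,\omega_+\frac{dz}{2\pi i}-\int_{\tilde\gamma}f_R\,\omega_-\frac{dz}{2\pi i}.\label{dt}
\end{align}
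\end{lemma}

\begin{proof}
We use the following result of \cite{IIKS}, in the form given in \cite[Section 1b]{HI}. Let $\mathbb M$ have the kernel $\mathbf f(z)^T\mathbf g(w)/(z-w)$ on an oriented contour, with $\mathbf f^T\mathbf g=0$, and suppose that $1-\mathbb M$ is invertible. Then the RH problem with jump $I-2\pi i\,\mathbf f\mathbf g^T$ has a solution of the form
\[
Y(z)=I-\int\frac{Y_\pm(w)\mathbf f(w)\mathbf g(w)^T}{w-z}\,dw,
\]
and the resolvent $\mathcal R=(1-\mathbb M)^{-1}\mathbb M$ has diagonal values $\mathcal R(z,z)=\mathbf g^TY_\pm^{-1}(Y_\pm\mathbf f)'$.

With $e_1,e_2$ the standard basis of $\C^2$, take
\[
(2\pi i\,\mathbf f,\mathbf g)=\phi_t^{1/2}(e_1,e_2)\quad\text{on }\gamma,\qquad
(2\pi i\,\mathbf f,\mathbf g)=\phi_t^{-1/2}(e_2,-e_1)\quad\text{on }\tilde\gamma .
\]
This gives the jumps in (b). The density in the formula for $Y$ is analytic and rapidly decaying in sectors around the ends of the contours, so (c) holds uniformly and may be differentiated.

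The diagonal blocks of $\mathbb M$ on $L^2(\gamma)\oplus L^2(\tilde\gamma)$ vanish, and
\[
\mathbb M(u,v)=\mathbb M(v,u)=\frac{\phi_t(u)^{1/2}\phi_t(v)^{-1/2}}{2\pi i\,(v-u)},\qquad u\in\gamma,\ v\in\tilde\gamma .
\]
Writing $1/(v-u)$ as a Cauchy integral over a curve between $\gamma$ and $\tilde\gamma$ factors each block into two Hilbert--Schmidt operators. So $\mathbb M$ is trace class, and the Fredholm series of $\det(1-\mathbb M)$ is \eqref{tau}.

Let $\partial$ be $\partial_x$ or $\partial_t$. Then $\partial\mathbb M=\frac12(h\mathbb M+\mathbb Mh)$, where $h=\partial\ln\phi_t$ on $\gamma$ and $h=-\partial\ln\phi_t$ on $\tilde\gamma$. Hence $\partial\ln\tau[\phi_t]=-\tr(h\mathcal R)$. On the other hand, (b) gives
\[
\omega_+-\omega_-=\begin{cases}\phi_t\,(Y_-^{-1}Y_-')_{21}=2\pi i\,\mathcal R(z,z),&z\in\gamma,\\[2pt]
\phi_t^{-1}(Y_-^{-1}Y_-')_{12}=-2\pi i\,\mathcal R(z,z),&z\in\tilde\gamma.\end{cases}
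\]
Therefore
\begin{equation}\label{var}
\partial\ln\tau[\phi_t]=-\int_{\gamma\cup\tilde\gamma}(\partial\ln\phi_t)\,(\omega_+-\omega_-)\frac{dz}{2\pi i}.
\end{equation}
The function $\omega=-(Y_1)_{11}z^{-2}+\bigO(z^{-3})$ is the Cauchy transform of its jump. So the integrals of $1$ and $z$ against $(\omega_+-\omega_-)\frac{dz}{2\pi i}$ equal $0$ and $(Y_1)_{11}$. Since $x\,\partial_x\ln\phi_t=S-mz$, this proves \eqref{dx}.

For \eqref{dt}, put $\partial_t\ln\phi_t=f_L-f_R$ in \eqref{var}. The boundary values from $D_0$ contribute nothing, by Cauchy's theorem in $D_0$. Likewise $\int_\gamma f_R\,\omega_+dz=\int_{\tilde\gamma}f_L\,\omega_-dz=0$, by Cauchy's theorem in $D_L$ and $D_R$.
\end{proof}

\section{The model determinant}\label{sec:model}
Kummer's equation $x\ddot y+(\beta-x)\dot y-\alpha y=0$ has the solutions
\[
y_1=M(\alpha,\beta,x),\qquad y_2=\frac{x^{1-\beta}}{1-\beta}M(1-\kappa,2-\beta,x),\qquad U=U(\alpha,\beta,x),
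\]
where $M={}_1F_1$ and $U$ is Tricomi's function, which is entire in its parameters. Their derivatives are
\begin{equation}\label{ders}
\dot y_1=\frac\alpha\beta M(\alpha+1,\beta+1,x),\quad \dot y_2=x^{-\beta}M(1-\kappa,1-\beta,x),\quad \dot U=-\alpha\,U(\alpha+1,\beta+1,x).
\end{equation}
The Wronskian and the connection formula \cite[\S13.2, in particular Eq.~13.2.42]{DLMF} read
\begin{equation}\label{conn}
y_1\dot y_2-\dot y_1y_2=x^{-\beta}e^x,\qquad U=L_0\,y_1-R_0\,y_2 .
\end{equation}
For any solution $y$, the vector $\vv[y]=(\dot y,\ \dot y-y)^T$ satisfies
\begin{equation}\label{system}
x\dot\vv=A\vv,\qquad A=\begin{pmatrix}x-\kappa&-\alpha\\-\kappa&-\alpha\end{pmatrix}.
\end{equation}
Let $\Phi$ be the matrix with columns $\vv[y_1]$ and $x^\beta\vv[y_2]$. By \eqref{conn}, $\det\Phi=e^x$ and
\begin{equation}\label{PhiLR}
\begin{aligned}
\Phi_L&:=\Phi\begin{pmatrix}1&-\phi_0\\0&1\end{pmatrix}=\Big(\vv[y_1],\ -\frac{x^\beta}{R_0}\vv[U]\Big),\\
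\Phi_R&:=\Phi\begin{pmatrix}1&0\\-1/\phi_0&1\end{pmatrix}=\Big(\frac{1}{L_0}\vv[U],\ x^\beta\vv[y_2]\Big).
\end{aligned}
\end{equation}
As functions of $z$, the matrices $\Phi_L$, $\Phi_R$ and $\Phi$ have poles only in $\mathcal B$, $\mathcal A$ and $\mathcal A\cup\mathcal B$, respectively. So the function $\widehat\Phi$ equal to $\Phi_L,\Phi,\Phi_R$ in $D_L,D_0,D_R$ satisfies conditions (a) and (b) with $t=0$.

\subsection{Evaluation of $\tau[\phi_0]$}
\begin{proposition}\label{prop:exact}
For every $x>0$,
\begin{equation}\label{exact}
\tau[\phi_0]=\exp\Big(-\frac{nx^2}{4m^2}+\frac{Sx}{m}\Big)=\exp\big(-as^{2\rho}+bs^\rho\big).
\end{equation}
Moreover, $\widehat\Phi(z)=\Phi_\infty+\bigO(1/z)$ as $z\to\infty$, for an invertible matrix $\Phi_\infty$ depending on $x$.
\end{proposition}

\begin{proof}
Fix $x$. We first show that $\widehat\Phi$ is bounded in $z$. Suppose that $\operatorname{dist}(\beta,\mathbb Z)\ge\frac14$. Each of the four series in $y_1,y_2,\dot y_1,\dot y_2$ has the form $M(\theta p+\text{const},p,x)$, with $\theta\in\{\frac1m,\frac nm\}$ and $\operatorname{dist}(p,\mathbb Z)\ge\frac14$. The ratio of its consecutive terms is
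\[
\frac{x}{j+1}\Big(\theta+\frac{(1-\theta)j+\text{const}}{p+j}\Big)=\bigO\Big(\frac1{j+1}+\frac1{|p+j|}\Big).
\]
This ratio is bounded, and its modulus is at most $\frac12$ for all but a bounded number of $j$. So the terms are $\bigO(2^{-j})$ uniformly in $z$, and $\Phi$ is bounded for these $z$. For the same $z$, the reflection formula and Stirling's formula show that $\phi_0\to0$ at infinity in $D_L$ and $1/\phi_0\to0$ at infinity in $D_R$. Hence $\widehat\Phi$ is bounded outside the disks $|\beta-k|<\frac14$, $k\in\mathbb Z$. All but finitely many of these disks lie in $D_L\cup D_R$, and the maximum principle extends the bound to them.

Now assume that $\tau[\phi_0]\neq0$ at this $x$, and let $Y$ be given by Lemma \ref{lem:diff}. The function $\widehat\Phi Y^{-1}$ is entire and bounded, so it is a constant matrix $\Phi_\infty$, of determinant $e^x$. As $z\to i\infty$, dominated convergence gives
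\[
y_1=\sum_{k=0}^\infty\frac{(x/m)^k}{k!}\prod_{j=0}^{k-1}\Big(1+\frac{nj-S}{\beta+j}\Big)
=e^{x/m}\bigg(1+\frac1\beta\Big(\frac{nx^2}{2m^2}-\frac{Sx}{m}\Big)+o(z^{-1})\bigg),
\]
while $x^\beta y_2\to0$. Since $(1,-1)\Phi=(y_1,x^\beta y_2)$, it follows that $(1,-1)\Phi_\infty=(e^{x/m},0)$, and so $Y_{11}=e^{-x/m}y_1$ in $D_0$. Using $\beta\sim-mz$ and \eqref{dx}, we obtain
\begin{equation}\label{ode}
x\,\partial_x\ln\tau[\phi_0]=-\frac{nx^2}{2m^2}+\frac{Sx}{m}\qquad\text{wherever }\tau[\phi_0]\ne0 .
\end{equation}

It remains to find the initial value. The poles of $\phi_0$ in $D_L$ have $\beta\in\{1,2,\ldots\}$, and those of $1/\phi_0$ in $D_R$ have $\beta\in\{0,-1,\ldots\}$. In \eqref{tau}, we may therefore replace $\gamma$ and $\tilde\gamma$ by the boundaries of $D_L\cap\{\re\beta>\frac23\}$ and $D_R\cap\{\re\beta<\frac13\}$. This shows that $\tau[\phi_0]=1+\bigO(x^{1/3})$ as $x\to0$. Integrating \eqref{ode} gives \eqref{exact} up to the first positive zero of $\tau[\phi_0]$, and by continuity there is no such zero.
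\end{proof}

\subsection{Asymptotics of $\Phi_L$ and $\Phi_R$}
As $x\to+\infty$, we have \cite[\S13.7]{DLMF}
\[
M(p_1,p_2,x)=\frac{\Gamma(p_2)}{\Gamma(p_1)}e^xx^{p_1-p_2}\big(1+\bigO(x^{-1})\big),\qquad U(p_1,p_2,x)=x^{-p_1}\big(1+\bigO(x^{-1})\big),
\]
locally uniformly in the parameters, provided that $p_1,p_2\ne0,-1,\ldots$ in the first formula. Together with \eqref{ders} and \eqref{PhiLR}, this gives
\begin{equation}\label{fixedz}
\begin{aligned}
\Phi_L&=\big(I+\bigO(x^{-1})\big)\begin{pmatrix}e^xx^{-\kappa}R_0&0\\0&x^\kappa/R_0\end{pmatrix},\\
\Phi_R&=\big(I+\bigO(x^{-1})\big)\begin{pmatrix}0&e^xx^\alpha L_0\\-x^{-\alpha}/L_0&0\end{pmatrix},
\end{aligned}
\end{equation}
locally uniformly in $\C\setminus\mathcal B$ and $\C\setminus\mathcal A$, respectively. We also need a version which is uniform in $z$.

\begin{proposition}\label{prop:Phi}
If $\delta$ is small enough, the following statements hold uniformly for $x\ge1$, with $z\in\overline{\Omega_L}$ for $\Phi_L$ and $z\in\overline{\Omega_R}$ for $\Phi_R$.
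\begin{itemize}
\item[(a)] We can write $\Phi_L=N_L\Delta_L$ and $\Phi_R=N_R\Delta_R$, where $\Delta_L$ is diagonal, $\Delta_R$ is antidiagonal, and $N_L^{\pm1}$ and $N_R^{\pm1}$ are $I+\bigO\big(\min\{1,\zz/x\}\big)$.
\item[(b)] We have
\[
(\Phi_L^{-1}\Phi_L')_{11}=n\ln x+\frac{R_0'}{R_0}+\bigO\Big(\frac\zz x\Big),\qquad
(\Phi_R^{-1}\Phi_R')_{11}=\ln x-\frac{L_0'}{L_0}+\bigO\Big(\frac\zz x\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) For bounded $z$, this follows from \eqref{fixedz}, where the first factors have determinant $1$. So let $|z|$ be large. By \eqref{system}, the ratio $\sigma=1-y/\dot y$ of the components of $\vv[y]$, regarded as a point of the Riemann sphere, solves
\begin{equation}\label{riccati}
\dot\sigma=-\sigma+\frac1x(\alpha\sigma+\kappa)(\sigma-1).
\end{equation}
We have $\alpha=\pm|z|(1+\bigO(\delta))$ and $\kappa=\pm|z|(n+\bigO(\delta))$, with the upper sign in $\overline{\Omega_L}$ and the lower sign in $\overline{\Omega_R}$. Put $\sigma_*=-n$ in the first case and $\sigma_*=1$ in the second. If $\varrho=|\sigma-\sigma_*|$ lies in $[n+\frac13,n+\frac23]$, then in both cases
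\[
\frac{\dot\varrho}{\varrho}=\re\frac{\dot\sigma}{\sigma-\sigma_*}\le-1+\frac n\varrho+\frac{|z|}{x}\big(\varrho-m+\bigO(\delta)\big).
\]
Since $n<\varrho\le m-\frac13$, the right-hand side is negative once $\delta$ is small in terms of $n$. Thus solutions can cross this annulus only inwards.

Let $\sigma_1$ be the ratio for $y_1$ in the first case and for $y_2$ in the second. As $x\to0$, it tends to $-\kappa/\alpha=-n+\bigO(1/z)$ and to $1$, respectively. Let $\sigma_2$ be the ratio for $U$, which tends to $\infty$ as $x\to+\infty$. It follows that
\[
|\sigma_1-\sigma_*|\le n+\tfrac13,\qquad|\sigma_2-\sigma_*|\ge n+\tfrac23\qquad\text{for all }x>0 .
\]
In particular, $\sigma_1$, $w:=1/\sigma_2$ and $1/(\sigma_2-\sigma_1)$ are bounded. Hence
\[
N=\begin{pmatrix}1&w\\\sigma_1&1\end{pmatrix}\qquad\text{and}\qquad\frac1{\det N}=1+\frac{\sigma_1}{\sigma_2-\sigma_1}
\]
are bounded. By \eqref{PhiLR}, $N^{-1}\Phi_L$ is diagonal in the first case and $N^{-1}\Phi_R$ is antidiagonal in the second. Finally, \eqref{riccati} now gives $\dot\sigma_1=-\sigma_1+\bigO(|z|/x)$ and $\dot w=w+\bigO(|z|/x)$. Variation of constants, on $[x/2,x]$ for $\sigma_1$ and on $[x,\infty)$ for $w$, shows that both are $\bigO(|z|/x)$.

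(b) Each of $\Phi_L$ and $\Phi_R$ has the form $\Psi\operatorname{diag}(1,x^\beta)$ with $x\dot\Psi=A\Psi$, and the quantity to be estimated equals $(\Psi^{-1}\Psi')_{11}$. We have
\[
x\,\partial_x(\Psi^{-1}\Psi')=\Psi^{-1}A'\Psi,\qquad A'=\begin{pmatrix}n&1\\n&1\end{pmatrix}.
\]
By (a), the $(1,1)$ entry of this matrix is $(N_L^{-1}A'N_L)_{11}=n+\bigO(\zz/x)$ in the first case and $(N_R^{-1}A'N_R)_{22}=1+\bigO(\zz/x)$ in the second. So the remainders in (b) have $x$-derivatives $\bigO(\zz/x^2)$. For fixed $z$ they tend to $0$ as $x\to+\infty$, by \eqref{fixedz} and Cauchy's estimate. Integration from $x$ to $+\infty$ completes the proof.
\end{proof}

\section{Asymptotics of the differential identity in $t$}\label{sec:asymp}

\subsection{Asymptotics of $\omega$}
\begin{proposition}\label{prop:omega}
For large $x$, uniformly in $z$ and in those $t\in[0,1]$ for which $\tau[\phi_t]\ne0$,
\begin{equation}\label{omega}
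\omega(z)=\begin{cases}
n\ln x+R_0'/R_0+tf_R'+\bigO(\zz/x),&z\in D_L,\\[2pt]
\ln x-L_0'/L_0-tf_L'+\bigO(\zz/x),&z\in D_R .
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Let $Y_L$ and $Y_R$ be the analytic continuations of $Y$ from $D_L$ to $\overline{\Omega_L}$ and from $D_R$ to $\overline{\Omega_R}$, given by the jump relations. Define
\[
X=\Phi_\infty\times\begin{cases}
Y_L\,\big(\Phi_Le^{tf_R\sigma_3}\big)^{-1},&z\in\Omega_L,\\[2pt]
Y_R\,\big(\Phi_Re^{-tf_L\sigma_3}\big)^{-1},&z\in\Omega_R,\\[2pt]
Y\,\big(e^{tg\sigma_3/2}\,\Phi\,e^{-tf\sigma_3/2}\big)^{-1},&z\in\C\setminus\overline\Omega,
\end{cases}
\]
and call the three pieces $X_L$, $X_R$ and $X_{\rm ext}$. Each piece is analytic on the closure of its domain. For fixed $x$, Proposition \ref{prop:exact} and \eqref{fexp} give $X=I+\bigO(1/z)$ at infinity.

The jumps of $Y$ are obtained from those of $\widehat\Phi$ by conjugation with $e^{tf\sigma_3/2}$. Since $f_R+\frac f2=f_L-\frac f2=\frac g2$, we find on the left and right parts of $\partial\Omega$ that
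\begin{align*}
X_{\rm ext}^{-1}X_L&=e^{tg\sigma_3/2}\,\Phi_Le^{-tg\sigma_3/2}\Phi_L^{-1}=e^{tg\sigma_3/2}N_Le^{-tg\sigma_3/2}N_L^{-1},\\
X_{\rm ext}^{-1}X_R&=e^{tg\sigma_3/2}\,\Phi_Re^{tg\sigma_3/2}\Phi_R^{-1}=e^{tg\sigma_3/2}N_Re^{-tg\sigma_3/2}N_R^{-1}.
\end{align*}
These matrices are $I+\bigO(|g|\min\{1,\zz/x\})$ by Proposition \ref{prop:Phi}(a), and $g=\bigO(1/\zz)$. On $\Sigma$,
\[
X_R^{-1}X_L=\Phi_R\begin{pmatrix}e^{-tg}&-\phi_0\\1/\phi_0&0\end{pmatrix}\Phi_L^{-1}
=I+(e^{-tg}-1)\,\Phi_R\begin{pmatrix}1&0\\0&0\end{pmatrix}\Phi_L^{-1}=I+\bigO(e^{-x/2}),
\]
by \eqref{PhiLR} and \eqref{fixedz}. Thus, on the fixed contour $\Gamma_X=\partial\Omega\cup\Sigma$, suitably oriented,
\[
X_+=X_-(I+W),\qquad W=\bigO\Big(\frac1{x+|z|}\Big),\qquad X(z)=I+\int_{\Gamma_X}\frac{X_-(w)W(w)}{w-z}\frac{dw}{2\pi i}.
\]
The Cauchy operator is bounded on $L^2(\Gamma_X)$, so
\[
\|X_--I\|_2\le\text{const}\cdot\big(\|W\|_\infty\|X_--I\|_2+\|W\|_2\big).
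\]
Here $\|W\|_\infty=\bigO(1/x)$ and $\|W\|_2=\bigO(x^{-1/2})$, whence $\|X_--I\|_2=\bigO(x^{-1/2})$ for large $x$. As $D_L\cup D_R$ is at a positive distance from $\Gamma_X$, the integral formula and its $z$-derivative give $X=I+\bigO(x^{-1/2})$ and $X'=\bigO(1/x)$ uniformly in $D_L\cup D_R$. Finally,
\begin{align*}
\omega&=(\Phi_L^{-1}\Phi_L')_{11}+tf_R'+(N_L^{-1}X^{-1}X'N_L)_{11}&&\text{in }D_L,\\
\omega&=(\Phi_R^{-1}\Phi_R')_{11}-tf_L'+(N_R^{-1}X^{-1}X'N_R)_{22}&&\text{in }D_R,
\end{align*}
and \eqref{omega} follows from Proposition \ref{prop:Phi}.
\end{proof}

\subsection{Integration of the differential identity}
To insert \eqref{omega} into \eqref{dt} term by term, we extend the two integrals to functions of linear growth. Fix $z_0\in D_L$, and use \eqref{fexp} to write
\[
f_L(z)=\frac{\ell_L}{z-z_0}+\frac{\tilde\ell}{(z-z_0)^2}+\tilde f(z),\qquad\tilde f(z)=\bigO(z^{-3}).
\]
For $h$ analytic on $\overline{D_L}$ with $h=\bigO(\zz)$, set
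\[
\I_L(h)=\ell_L\,h(z_0)+\tilde\ell\,h'(z_0)+\int_\gamma\tilde f\,h\,\frac{dz}{2\pi i}.
\]
Define $\I_R$ in the same way from $f_R$, $\tilde\gamma$ and a point of $D_R$, again evaluating the two rational terms by residues. Cauchy's theorem and Cauchy's estimate show that
\begin{equation}\label{Iprops}
\I_L(h)=\int_\gamma f_L\,h\frac{dz}{2\pi i}\ \text{ if }h=\bigO(1/z),\qquad \I_L(1)=\ell_L,\qquad|\I_L(h)|\le\text{const}\cdot\sup_{D_L}\frac{|h|}{\zz}.
\end{equation}
For the second property, close the contour to the right, where $\tilde f$ is analytic. The same three properties hold with $R$ and $\tilde\gamma$ in place of $L$ and $\gamma$.

\begin{proposition}\label{prop:generic}
As $x\to+\infty$, locally uniformly on the set of generic parameters,
\begin{equation}\label{generic}
\tau[\phi_1]=\exp\Big(-as^{2\rho}+bs^\rho+mc\ln x+E+\bigO(x^{-1})\Big),
\end{equation}
where the number $E$ is independent of $x$ and is given by
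\begin{equation}\label{E}
E=\int_0^1\bigg[\I_R\Big(\frac{L_0'}{L_0}+tf_L'\Big)-\I_L\Big(\frac{R_0'}{R_0}+tf_R'\Big)\bigg]dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be large. Wherever $\tau[\phi_t]\ne0$, formula \eqref{dt} says that $\partial_t\ln\tau[\phi_t]=-\I_L(\omega)-\I_R(\omega)$. By \eqref{omega} and \eqref{Iprops}, this equals $-(n\ell_L+\ell_R)\ln x$ plus the integrand in \eqref{E}, up to an error $\bigO(1/x)$. In particular, it is bounded in $t$. Since $\tau[\phi_0]\neq0$, the function $\tau[\phi_t]$ cannot have a first zero in $[0,1]$. Now integrate over $t$ and use \eqref{ell} and \eqref{exact}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}
By \eqref{target} and Proposition \ref{prop:generic}, the expansion \eqref{main} holds for generic parameters, with $C$ replaced by
\begin{equation}\label{Cstar}
C_*=\exp\big(2mc\ln m-nc\ln n+E\big).
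\end{equation}
We first show that $C_*=C$ for small real parameters, and then use analyticity.

\subsection{Small parameters}\label{sec:small}
Let the $\nu_j$ and $\mu_k$ be real and close to $0$. The line $\re z=-\frac1{2m}$ then separates $\mathcal A$ from $\mathcal B$, and we take $\Sigma$ on this line. For $j=0,1$, let $\mathsf L_j(u)$ be the order of the pole of $L_j$ at $u$, with zeros counted negatively, and define $\mathsf R_j(v)$ in the same way. Put $\mathsf L_t=(1-t)\mathsf L_0+t\mathsf L_1$, $\mathsf R_t=(1-t)\mathsf R_0+t\mathsf R_1$, and
\[
Z_t(\epsilon)=\sum_{u\in\mathcal A}\sum_{v\in\mathcal B}\frac{\mathsf L_t(u)\,\mathsf R_t(v)}{(v-u)^{\epsilon}},\qquad\re\epsilon>2 .
\]
This is a finite combination of Barnes double zeta functions, so it continues meromorphically and is regular at $\epsilon=0$. On zeta functions, a prime denotes the derivative in the exponent.

\begin{lemma}\label{lem:E}
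We have $E=\ell_Ld_R+\ell_Rd_L+Z_0'(0)-Z_1'(0)$.
\end{lemma}

\begin{proof}
On $\overline{D_L}$ and $\overline{D_R}$, respectively, consider
\[
H_\epsilon(z)=\epsilon\sum_v\mathsf R_t(v)(v-z)^{-1-\epsilon},\qquad
\tilde H_\epsilon(z)=\epsilon\sum_u\mathsf L_t(u)(z-u)^{-1-\epsilon}.
\]
The poles of a factor $\Gamma(w)$, with $w=\text{const}\mp kz$ and $k>0$, contribute the Hurwitz zeta function
\[
\epsilon\,k^{1+\epsilon}\zeta(1+\epsilon,w)=k+\epsilon\Big(k\ln k-k\frac{\Gamma'(w)}{\Gamma(w)}\Big)+\bigO(\epsilon^2).
\]
This is entire in $\epsilon$. By the Euler--Maclaurin formula, it is $\bigO(|w|^{-\re\epsilon})$ for large $w$, locally uniformly in $\epsilon$. Hence $\I_L(H_\epsilon)$ and $\I_R(\tilde H_\epsilon)$ are analytic for $\re\epsilon>-1$, and $\partial_\epsilon$ commutes with $\I_L$ and $\I_R$. By \eqref{fdef},
\begin{equation}\label{dH}
\partial_\epsilon H_\epsilon\big|_{\epsilon=0}=d_R+\frac{R_0'}{R_0}+tf_R',\qquad
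\partial_\epsilon\tilde H_\epsilon\big|_{\epsilon=0}=d_L-\frac{L_0'}{L_0}-tf_L' .
\end{equation}
For $\re\epsilon>2$, we integrate by parts and close the contour to the left. Up to a constant, $f_L'$ is a combination of digamma functions, each of which is $\bigO(\ln|z|)$ away from its poles, and its residue at $u$ is $-\partial_t\mathsf L_t(u)$. Thus
\[
\I_L(H_\epsilon)=-\int_\gamma f_L'(z)\sum_v\frac{\mathsf R_t(v)}{(v-z)^\epsilon}\frac{dz}{2\pi i}
=\sum_{u,v}\frac{\partial_t\mathsf L_t(u)\,\mathsf R_t(v)}{(v-u)^\epsilon}.
\]
In the same way, $\I_R(\tilde H_\epsilon)=\sum_{u,v}\mathsf L_t(u)\,\partial_t\mathsf R_t(v)\,(v-u)^{-\epsilon}$. So $\I_L(H_\epsilon)+\I_R(\tilde H_\epsilon)=\partial_tZ_t(\epsilon)$. Continue this identity to $\epsilon=0$ and differentiate there. By \eqref{dH} and \eqref{Iprops}, the integrand in \eqref{E} equals $\ell_Ld_R+\ell_Rd_L-\partial_tZ_t'(0)$.
\end{proof}

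\paragraph{Evaluation of $Z_1'(0)$.} Let
\[
\zeta_2(\epsilon,w)=\sum_{i,j\ge0}(w+i+j)^{-\epsilon}=\zeta(\epsilon-1,w)+(1-w)\zeta(\epsilon,w).
\]
Lerch's formula $\zeta'(0,w)=\ln\Gamma(w)-\frac12\ln(2\pi)$ and the identity $\ln G(w)=\zeta'(-1)-\zeta'(-1,w)+(w-1)\ln\Gamma(w)$ from \cite{Adamchik} give
\[
\zeta_2'(0,1+\nu)=\zeta'(-1)-\ln G(1+\nu)+\frac\nu2\ln(2\pi).
\]
Since $Z_1(\epsilon)=\sum_j\zeta_2(\epsilon,1+\nu_j)-\sum_k\zeta_2(\epsilon,1+\mu_k)$, we obtain
\begin{equation}\label{Z1}
-Z_1'(0)=\ln\frac{\prod_jG(1+\nu_j)}{\prod_kG(1+\mu_k)}-\frac S2\ln(2\pi)-n\,\zeta'(-1).
\end{equation}

\paragraph{Evaluation of $Z_0'(0)$.} Let $\eta_k(\epsilon)=\sum_{i,j\ge0}(1-S+i+kj)^{-\epsilon}$. The terms of $\eta_n$ with $i\ge j$ add up to $\eta_m$, and the remaining terms give
\[
\eta_n(\epsilon)-\eta_m(\epsilon)=\sum_{i,j\ge0}(m-S+mi+nj)^{-\epsilon}.
\]
Before cancellations, $L_0$ has poles at $\frac{S-1-i}{m}$ and zeros at $\frac{S-1-i}{n}$, while $R_0$ has poles at $\frac{S+j}{m}$ and zeros at $j$. The four pairings give
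\[
Z_0(\epsilon)=m^\epsilon\zeta(\epsilon-1)-m^\epsilon\eta_m(\epsilon)-(mn)^\epsilon\big(\eta_n(\epsilon)-\eta_m(\epsilon)\big)+n^\epsilon\eta_n(\epsilon).
\]
When we differentiate at $\epsilon=0$, the terms with $\eta_n'(0)$ and $\eta_m'(0)$ cancel, and
\begin{equation}\label{Z0}
Z_0'(0)=\zeta'(-1)+\eta_m(0)\ln n-\Big(\eta_n(0)+\frac1{12}\Big)\ln m .
\end{equation}
The function $\Gamma(\epsilon)\eta_k(\epsilon)$ is the Mellin transform of $e^{Sy}/\big((e^y-1)(1-e^{-ky})\big)$. Hence $\eta_k(0)$ is the constant term of the latter at $y=0$, namely
\begin{equation}\label{eta0}
\eta_k(0)=\frac{B}{2k}+\frac S2-\frac14+\frac{k}{12}.
\end{equation}

\paragraph{Evaluation of $C_*$.} Substitute Lemma \ref{lem:E} and \eqref{Z0} into \eqref{Cstar}. Then $\ln C_*$ equals $\zeta'(-1)-Z_1'(0)$ plus multiples of $\ln n$ and $\ln m$. By \eqref{ell}, \eqref{eta0} and the relation $B+S=S^2+\frac16$, the two coefficients are, respectively,
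\begin{align*}
-nc-n\ell_R+\eta_m(0)&=\frac{S^2}{2}-\frac{n^2Q}{2m}+\frac{n^3-n^2-2}{24m},\\
2mc+m(\ell_L+\ell_R)-\eta_n(0)-\frac1{12}&=-\frac{S^2}{2}+\frac{(n-1)Q}{2}-\frac{(n-1)^2}{24}.
\end{align*}
In view of \eqref{Z1}, this shows that $C_*=C$.

\subsection{Arbitrary parameters}\label{sec:all}
Let $\nu_j,\mu_k>-1$ be given. Consider the parameters $\lambda\nu_j,\lambda\mu_k$, with $\lambda$ in the convex open set
\[
\mathcal U=\{\lambda\in\C:\ \re(\lambda\nu_j)>-1\text{ and }\re(\lambda\mu_k)>-1\text{ for all }j,k\}\supset[0,1].
\]
With all quantities evaluated at these parameters, the right-hand side $C(\lambda)$ of \eqref{C} and the function
\[
T_s(\lambda)=\tau\big[s^{-z}L_1/R_1\big]\exp\big(as^{2\rho}-bs^\rho-c\ln s\big)
\]
are analytic in $\mathcal U$. No genericity is needed for this, since the contours only have to separate the poles of the Gamma functions in $L_1$ from those in $R_1$.

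A point of $\mathcal A$ meets a point of $\mathcal B$ when $\lambda$ solves an affine equation. None of these equations holds at $\lambda=0$, and only finitely many have a solution in any bounded set. So the non-generic values of $\lambda$ form a closed discrete set $\mathcal N$, and $\mathcal U\setminus\mathcal N$ is connected. By Proposition \ref{prop:generic},
\[
T_s(\lambda)=C_*(\lambda)+\bigO(s^{-\rho})\qquad\text{locally uniformly in }\mathcal U\setminus\mathcal N .
\]
Thus $C_*$ is analytic in $\mathcal U\setminus\mathcal N$. It agrees with $C$ for small real $\lambda$ by Section \ref{sec:small}, and hence on all of $\mathcal U\setminus\mathcal N$. Apply the maximum principle to $T_s-C$ on a small disk around $\lambda=1$ whose boundary avoids $\mathcal N$. This gives $T_s(1)=C(1)+\bigO(s^{-\rho})$. Since $C(1)>0$, formula \eqref{main} follows from \eqref{dettau}. \hfill$\square$

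\end{document}
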